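\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sublemma}{Sublemma}

\newcommand{\D}{\Diamond}
\newcommand{\sem}[1]{\|#1\|}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\prl}{\langle\parallel\rangle}
\newcommand{\bl}{t_{\varnothing}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Undecidability of modal logics of Desarguesian planes\\
with one propositional variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the modal logic of point--line incidence over a class of
Desarguesian projective planes is undecidable, already with one
propositional variable, unless the orders of the planes have a finite
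bound. The logic of the real projective plane is not even recursively
axiomatisable. We transfer these results to Desarguesian affine planes
and to the logic of orthogonality in Hilbert spaces of finite dimension
at least three, and we obtain undecidability for Lyndon algebras of
Desarguesian planes. We also show that Desargues' axiom cannot be
dropped: the modal logic of all affine planes, known not to be finitely
axiomatisable, is decidable, and so is the logic of all projective
planes with nominals.
\end{abstract}

\section{Introduction}

The first-order theory of the real projective plane is
decidable~\cite{Tarski}, but related theories are not. The theory of
all projective planes is undecidable~\cite{Kogabaev}, and one free unary
predicate makes the theory of the real plane with betweenness
non-arithmetical~\cite{KMV}. This is one reason for studying modal
languages for geometry~\cite{BFTV,BG,Venema}, which speak about arbitrary
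sets of points and lines in a very restricted way. The simplest of them
has formulas for points, formulas for lines, and a diamond for incidence.
It has no equality and cannot count.

For this language, Venema~\cite{Venema} axiomatised the logic of all
projective planes and proved it decidable. Goldblatt~\cite{Goldblatt}
did the same for Pledger's one-sorted projective and elliptic planes.
Balbiani and Goranko~\cite{BG} studied affine planes, with an additional
modality for parallelism, and Hodkinson and Hussain~\cite{HH} showed that
the logic of all affine planes is not finitely axiomatisable. On the
negative side, Stebletsova and Venema~\cite{SV} considered Lyndon
algebras, in which collinearity is a binary operator. They proved that
the equational theory is undecidable for each class of geometries
containing an infinite one of dimension at least three.

These results leave two questions, which to our knowledge have remained
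open. The first is whether the modal logics of the classical planes are
decidable, be it the real plane, the Pappian planes, or the Desarguesian
planes. The planes built in~\cite{Venema,Goldblatt} arise from free
constructions, and the theorem of~\cite{SV} does not cover dimension two.
The second is whether the logic of all affine planes is decidable.

We answer both. The logic of a class of Desarguesian projective planes is
decidable if, and only if, the class consists of finitely many finite
planes up to isomorphism; in all other cases one variable suffices for
undecidability. The logic of the real plane is not recursively
enumerable. The same holds in the affine case. The logic of all affine
planes, on the other hand, is decidable.

Our negative results come from a tiling problem. By the theorem of
Menelaus, the sides of a triangle carry the multiplication table of the
coordinate ring, and left and right multiplications generate a grid. We
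then simulate all variables by one. The use of one-letter formulas of
growing depth for this purpose goes back to Halpern~\cite{Halpern};
Rybakov and Shkatov~\cite{RS} combined it with tilings for first-order
modal logics. Those proofs attach auxiliary frames to a model. Nothing
can be attached to a plane, so we have to find room inside it. Our
positive result refines the step-by-step construction of~\cite{Venema}.

Section~\ref{sec:des} deals with Desarguesian planes and
Section~\ref{sec:all} with arbitrary ones. Section~\ref{sec:disc} lists
some remaining questions.

\section{Desarguesian planes}
\label{sec:des}

\subsection{Syntax and semantics}

There are two sorts of formulas, \emph{point formulas} and \emph{line
formulas}. Each sort has its own variables and is closed under the
Boolean connectives. If $\psi$ is a formula of one sort, then $\D\psi$ is
a formula of the other; $\Box$ abbreviates $\neg\D\neg$.

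Projective planes are assumed to contain four points no three of which
are collinear. A model is a plane with a valuation, which assigns sets of
points to point variables and sets of lines to line variables. The
formula $\D\psi$ is true at an element if $\psi$ is true at some element
incident with it. We write $\sem{\psi}$ for the set of elements at which
$\psi$ is true, and $\Log\mathcal C$ for the set of formulas true at all
elements of their sort in all models on planes from a class $\mathcal C$.
For point formulas $\psi$ and $\theta$, put
\[
\All\psi=\Box\Box\psi,\qquad \Ex\psi=\D\D\psi,\qquad
\psi*\theta=\D(\D\psi\wedge\D\theta).
\]
Thus $\All\psi$ and $\Ex\psi$ say that $\psi$ holds at every point and at
some point, respectively. If $\sem\psi$ and $\sem\theta$ are disjoint,
then $\sem{\psi*\theta}$ is the union of the lines joining a point of
$\sem\psi$ to a point of $\sem\theta$.

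A plane is \emph{Desarguesian} if it is the plane of a three-dimensional
left vector space over a division ring $D$; its order is $|D|$. We denote
the class of such planes by $\mathsf{Des}$, and call a class of planes
\emph{unbounded} if it contains an infinite plane or arbitrarily large
finite ones.

Let $E_1E_2E_3$ be a triangle in a Desarguesian plane, with $E_i=Dv_i$.
Apart from the vertices, the points of the sides $E_1E_2$, $E_2E_3$, and
$E_1E_3$ are, respectively,
\[
X(x)=D(v_1-xv_2),\qquad Y(y)=D(v_2-yv_3),\qquad Z(z)=D(v_1-zv_3),
\]
with $x,y,z\in D\setminus\{0\}$. Since
$(v_1-xv_2)+x(v_2-yv_3)=v_1-xyv_3$,
\begin{equation}
X(x),\ Y(y),\ Z(z)\text{ are collinear}\iff z=xy. \tag{M}
\end{equation}

\subsection{Undecidability results}

We consider deterministic Turing machines that start on an empty one-way
infinite tape, move at every step, never leave the tape, and halt only in
the states $r_{\mathrm{yes}}$ (accepting) and $r_{\mathrm{no}}$
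(rejecting). The sets of accepting and of rejecting machines are
recursively inseparable.

We encode such machines by a variant of the finite tiling
problem~\cite{Kari}. A tile is a tuple
$t=(\mathit{left}(t),\mathit{right}(t),\mathit{down}(t),\mathit{up}(t))$.
Let $\M$ have tape alphabet $\Delta$, empty symbol $\sqcup$, and initial
state $r_0$. The set $T=T(\M)$ consists of the following tiles, where
$\gamma$ ranges over $\Delta$ and $r$ over states:
\begin{itemize}
\item the blank tile $\bl=(0,0,0,0)$;
\item the starting tiles $t_0=(0,1,0,{\vdash})$, $(1,2,0,(r_0,\sqcup))$,
  $(2,2,0,\sqcup)$, and $(2,0,0,{\dashv})$;
\item the copying tiles $(0,0,\gamma,\gamma)$, $(0,0,{\vdash},{\vdash})$,
  and $(0,0,{\dashv},{\dashv})$;
\item for each instruction taking $(r,\gamma)$ to $(r',\gamma')$, the
  moving tile $(0,r'_R,(r,\gamma),\gamma')$ or
  $(r'_L,0,(r,\gamma),\gamma')$, according as the head moves right or
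  left;
\item the receiving tiles $(r_R,0,\gamma,(r,\gamma))$ and
  $(0,r_L,\gamma,(r,\gamma))$;
\item the closing tiles $(0,3,{\vdash},0)$, $(3,3,\gamma,0)$,
  $(3,3,(r_{\mathrm{yes}},\gamma),0)$, and $(3,0,{\dashv},0)$.
\end{itemize}
A \emph{tiling} is a map $f\colon\mathbb Z^2\to T$ such that $f(0,0)=t_0$,
$\mathit{right}(f(i,j))=\mathit{left}(f(i+1,j))$, and
$\mathit{up}(f(i,j))=\mathit{down}(f(i,j+1))$, for all $i$ and $j$.

\begin{lemma}
\label{lem:tiles}
If $\M$ accepts, there is a tiling that is blank outside a finite set.
If $\M$ rejects, there is no tiling. If $\M$ does not accept, then
$f(0,j)=(0,0,{\vdash},{\vdash})$ for every tiling $f$ and every $j\geq1$.
\end{lemma}

\begin{proof}
An accepting computation can be drawn in a sufficiently wide rectangle,
with starting tiles in the bottom row and closing tiles in the top row.
All outer edges are $0$, so the rest can be left blank.

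Now let $f$ be a tiling. From column $0$ onwards, the upper edges of row
$0$ spell $\vdash$ followed by the initial configuration, which either
goes on for ever or is ended by $\dashv$. Suppose that, in this strip of
columns, the upper edges of row $j$ spell a configuration whose state is
not $r_{\mathrm{yes}}$. The tile above the head must be a moving tile, so
the state is not $r_{\mathrm{no}}$. Within the strip, row $j+1$ has no
closing tile, since the side colour $3$ would propagate to the column of
the head. A receiving tile occurs exactly where the moving tile sends its
signal, and all the other tiles are copying tiles. So row $j+1$ copies
$\vdash$ and spells the next configuration. The last two claims follow by
induction.
\end{proof}

We next describe tilings by point formulas. We use variables
$e_1,\dots,e_5$, called \emph{markers}, and variables $p_t$, for
$t\in T\setminus\{\bl\}$. Put $S_{ij}=e_i*e_j$ and
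\[
a=S_{23}\wedge S_{14},\quad a'=S_{23}\wedge S_{15},\quad
b=S_{13}\wedge S_{24},\quad b'=S_{13}\wedge S_{25},
\]
\[
\tau_t=S_{12}\wedge p_t\ \ (t\neq\bl),\qquad
\tau_{\bl}=S_{12}\wedge\bigwedge_{t\neq\bl}\neg p_t.
\]
Let $\chi_T$ be the conjunction of
\begin{gather}
(e_1\to\neg e_2)\wedge(e_3\to\neg S_{12})\wedge
 \bigl(e_4\vee e_5\to\neg(S_{12}\vee S_{23}\vee S_{13})\bigr),\label{f1}\\
S_{12}\wedge S_{34}\to\tau_{t_0},\label{f2}\\
\bigwedge_{\mathit{right}(t)\neq\mathit{left}(t')}
 \neg\bigl(S_{13}\wedge(a*\tau_t)\wedge(a'*\tau_{t'})\bigr),\label{f3}\\
\bigwedge_{\mathit{up}(t)\neq\mathit{down}(t')}
 \neg\bigl(S_{23}\wedge(b*\tau_t)\wedge(b'*\tau_{t'})\bigr),\label{f4}
\end{gather}
and let $\varphi_T=\All\chi_T\wedge\bigwedge_{i=1}^5\Ex e_i$.

We cannot require a marker to be true at only one point, and we shall not
need to. For later use, we weaken the semantics further. Let $\chi$ be
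built from point variables by Boolean connectives and $*$. A \emph{weak
model} of $\chi$ assigns a set of points $\sem\psi$ to every subformula
$\psi$, respecting the Boolean connectives, so that
\begin{itemize}
\item $\sem{\psi*\theta}$ includes every line joining a point of
  $\sem\psi$ to a different point of $\sem\theta$;
\item $\sem{e_i}\neq\varnothing$ for every marker $e_i$, and $\sem\chi$
  is the set of all points.
\end{itemize}
A model satisfying $\varphi_T$ is a weak model of $\chi_T$.

\begin{lemma}
\label{lem:sound}
If $\chi_T$ has a weak model on a Desarguesian plane, then there is a
tiling.
\end{lemma}

\begin{proof}
Choose any points $E_i\in\sem{e_i}$. By~\eqref{f1}, $E_1\ne E_2$. The
line $E_1E_2$ is included in $\sem{S_{12}}$, so $E_3$ is not on it.
Likewise, $E_4$ and $E_5$ lie on no side of the triangle $E_1E_2E_3$.
Hence the lines $E_1E_4$, $E_1E_5$, $E_2E_4$, $E_2E_5$, and $E_3E_4$
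meet the opposite sides in points
\[
Y(\alpha),\quad Y(\alpha'),\quad Z(\beta),\quad Z(\beta'),\quad X(x_0),
\]
which satisfy $a$, $a'$, $b$, $b'$, and, by~\eqref{f2}, $\tau_{t_0}$,
respectively. For each $x\neq0$, choose a tile $t(x)$ with
$X(x)\in\sem{\tau_{t(x)}}$, taking $t(x_0)=t_0$.

Put $g=\alpha\alpha'^{-1}$ and $h=\beta'\beta^{-1}$. By (M), the point
$Z(x\alpha)$ lies on the lines $Y(\alpha)X(x)$ and $Y(\alpha')X(xg)$.
So~\eqref{f3} gives $\mathit{right}(t(x))=\mathit{left}(t(xg))$.
Similarly, $Y(x^{-1}\beta)$ lies on $Z(\beta)X(x)$ and $Z(\beta')X(hx)$,
so~\eqref{f4} gives $\mathit{up}(t(x))=\mathit{down}(t(hx))$. Therefore
$f(i,j)=t(h^jx_0g^i)$ is a tiling.
\end{proof}

\begin{lemma}
\label{lem:complete}
If $\M$ accepts, there is a number $k$ such that, on every Desarguesian
plane of order at least $k$, the formula $\varphi_T$ is true under a
valuation with the following properties. The variables are assigned
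non-empty, pairwise disjoint sets, with at most $k$ points in total; the
markers are assigned singletons; and the two arguments of each occurrence
of $*$ have disjoint truth sets.
\end{lemma}

\begin{proof}
Let $f$ be a tiling that is blank outside $[-n,n]^2$, and let $m=2n+3$.
If $D$ is large enough, it has a non-zero element $g$ of multiplicative
order at least $m^2$, possibly infinite. Indeed, otherwise $D$ satisfies
the identity $x^{(m^2)!+1}=x$. It is then commutative by Jacobson's
theorem~\cite{Jacobson}, and so has at most $(m^2)!+1$ elements.

The elements $-g^{i+mj}$ with $|i|,|j|\le n+1$ are distinct. Put
$t(-g^{i+mj})=f(i,j)$ for these, and $t(x)=\bl$ for all other $x\neq0$.
Then, for every $x\neq0$,
\[
\mathit{right}(t(x))=\mathit{left}(t(xg)),\qquad
\mathit{up}(t(x))=\mathit{down}(t(g^mx)),
\]
since either both tiles involved are blank or they are adjacent tiles
of $f$.

Fix a triangle $E_1E_2E_3$. Let $E_4=D(v_1+v_2-v_3)$, and let $E_5$ be
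the intersection of the lines $E_1Y(g^{-1})$ and $E_2Z(g^m)$. Put
$\sem{e_i}=\{E_i\}$. Let $\sem{p_t}$ consist of the points $X(x)$ with
$t(x)=t$ and of one new point off the line $E_1E_2$. The latter serves
only to make the set non-empty; it affects no formula $\tau_{t'}$.

Now $S_{12}$, $S_{23}$, and $S_{13}$ define the sides, while $a$, $a'$,
$b$, $b'$, and $S_{12}\wedge S_{34}$ define the points $Y(1)$,
$Y(g^{-1})$, $Z(1)$, $Z(g^m)$, and $X(-1)$. So~\eqref{f1} and~\eqref{f2}
hold. The lines joining $Z(z)$ to $Y(1)$ and to $Y(g^{-1})$ meet $E_1E_2$
in $X(z)$ and $X(zg)$. The lines joining $Y(y)$ to $Z(1)$ and to $Z(g^m)$
meet it in $X(y^{-1})$ and $X(g^my^{-1})$. If we start from a vertex
instead of $Z(z)$ or $Y(y)$, both lines meet $E_1E_2$ in a vertex, where
the tile is blank. So~\eqref{f3} and~\eqref{f4} hold. The remaining
properties are clear from the construction.
\end{proof}

We now define finite sets of points from a single line variable $q$. Let
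$\delta_0=\bot$ and, for $r\geq1$ and $i\geq 1$,
\[
\delta_r=\begin{cases}
\Box(\D\delta_{r-1}\vee q)&\text{if $r$ is odd},\\
\Box(\D\delta_{r-1}\vee\neg q)&\text{if $r$ is even},
\end{cases}
\qquad\quad \pi_i=\delta_{2i-1}\wedge\neg\delta_{2i-2}.
\]
The three lines and the set $Q$ in the next lemma matter only for the
real plane.

\begin{lemma}
\label{lem:one}
For all $n,k\geq1$ there is a number $K$ with the following property.
In a projective plane of order at least $K$, let $U_1,\dots,U_n$ be
non-empty, pairwise disjoint sets of points whose union $U$ has at most
$k$ elements. Let three lines be given, as well as a set $Q$ of lines
such that every point lies on at least $K$ lines from $Q$. Then there are
a finite set $C\supseteq U$ and a valuation of $q$ such that
\begin{enumerate}
\item $\sem{\pi_i}=U_i$, for $1\le i\le n$, and $q$ is false at some line;
\item $\sem{\delta_{2n}}=C$, and a line missing $C$ satisfies $q$ if, and
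  only if, it is in $Q$;
\item no point of $C\setminus U$ lies on the three given lines.
\end{enumerate}
\end{lemma}

\begin{proof}
We define disjoint sets $L_1,\dots,L_{2n}$, writing
$C_r=L_1\cup\dots\cup L_r$, $C_0=\varnothing$, and $C=C_{2n}$. Put
$L_{2i-1}=U_i$. To define $L_{2i}$, fix $P_i\in U_i$ and a line $\ell_i$
that misses $C_{2i-1}\cup U$ and differs from the three given lines. Let
$L_{2i}$ consist of $|C_{2i-1}|+1$ points of $\ell_i$ that lie neither on
a given line nor on a line joining $P_i$ to a point of $C_{2i-2}$. All
these sets together have fewer than $m=2^n(k+1)$ points, so $K=2m+3$
leaves room for each choice. Note that
\begin{itemize}
\item[(a)] each point $P\notin C_{2i-1}$ is on a line that meets $L_{2i}$
  and misses $C_{2i-1}$;
\item[(b)] each point $P\in L_{2i-1}\cup L_{2i}$ is on a line that meets
  $L_{2i-1}$ and misses $C_{2i-2}$.
\end{itemize}
For (a), take $\ell_i$ if $P$ is on it. Otherwise, $|C_{2i-1}|+1$
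distinct lines join $P$ to $L_{2i}$, and one of them will do. For (b),
take $PP_i$ if $P\in L_{2i}$, and any line through $P$ missing
$C_{2i-2}$ if $P\in L_{2i-1}$.

The \emph{rank} of a line meeting $C$ is the least $r$ such that it meets
$L_r$. Make $q$ true at the lines of odd rank and at the lines of $Q$
that miss $C$, and false elsewhere. We show by induction that
$\sem{\delta_r}=C_r$ for $r\le2n$.

By the inductive hypothesis, $\D\delta_{r-1}$ holds exactly at the lines
of rank less than $r$. Every line through a point of $C_r$ has rank at
most $r$, so such a point satisfies $\delta_r$. Let $P\notin C_r$. If $r$
is odd, (a) gives a line through $P$ of rank $r+1$, and it refutes
$\D\delta_{r-1}\vee q$. If $r$ is even and $P\in C$, (b) gives a line
through $P$ of odd rank greater than $r$. If $r$ is even and $P\notin C$,
some line of $Q$ through $P$ misses $C$. In both cases the line refutes
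$\D\delta_{r-1}\vee\neg q$. So $P$ does not satisfy $\delta_r$.

Finally, by (a) there is a line of rank $2$, and $q$ is false at it.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\mathcal C$ be an unbounded class of Desarguesian projective planes,
and let $\Log\mathsf{Des}\subseteq L\subseteq\Log\mathcal C$. Then $L$ is
undecidable in the language with one variable, which may be of either
sort.
\end{theorem}

\begin{proof}
Obtain $\varphi_T^*$ by substituting $\pi_1,\dots,\pi_n$ for the $n$
variables of $\varphi_T$. If $\M$ accepts, then $\varphi_T^*$ is
satisfiable on every sufficiently large Desarguesian plane, by
Lemmas~\ref{lem:complete} and~\ref{lem:one}, with $Q$ the set of all
lines. So $\neg\varphi_T^*\notin L$. If $\M$ rejects, then $\varphi_T$ is
satisfiable on no Desarguesian plane, by Lemmas~\ref{lem:tiles}
and~\ref{lem:sound}. Neither is its substitution instance $\varphi_T^*$,
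so $\neg\varphi_T^*\in L$. A decision procedure for the formulas of $L$
in the variable $q$ would thus separate accepting machines from rejecting
ones. For a point variable, interchange the sorts: the dual of a
Desarguesian plane is Desarguesian and has the same order.
\end{proof}

A class that is not unbounded consists of finitely many finite planes up
to isomorphism, so its logic is decidable. This gives the following.

\begin{corollary}
The logic of a class of Desarguesian projective planes is undecidable if,
and only if, the class is unbounded. In particular, the logics of all
Desarguesian planes, of all Pappian planes, of all finite Desarguesian
planes, and of the plane over any infinite field are undecidable.
\end{corollary}

\begin{remark}
As the logic of all projective planes is decidable~\cite{Venema}, some
one-variable formula is valid on all Desarguesian planes but not on all
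planes.
\end{remark}

\subsection{The real plane}

Over $\mathbb R$, we can also force a computation to terminate. We do so
by confining the non-blank tiles to an arc bounded away from $E_1$ and
$E_2$. The arc is described by the signs of coordinates with respect to
a second triangle.

Add two markers $e_6,e_7$ and a point variable $s$, to be read as
``negative''. Call $0,+,-,\infty$ \emph{signs}. The signs $+$ and $-$
multiply as usual; $0\xi=\xi0=0$ for $\xi\ne\infty$;
$\infty\xi=\xi\infty=\infty$ for $\xi\neq0$; and the product of $0$ and
$\infty$ is undefined. Put
\begin{align*}
[\psi,\theta,\rho]^0&=\psi\wedge\theta,&
[\psi,\theta,\rho]^-&=\psi\wedge\neg\theta\wedge\neg\rho\wedge s,\\
[\psi,\theta,\rho]^\infty&=\psi\wedge\neg\theta\wedge\rho,&
[\psi,\theta,\rho]^+&=\psi\wedge\neg\theta\wedge\neg\rho\wedge\neg s,
\end{align*}
and, for each sign $\xi$,
\[
\sigma_X^\xi=[S_{12},S_{36},S_{37}]^\xi,\quad
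\sigma_Y^\xi=[S_{37},S_{12},S_{36}]^\xi,\quad
\sigma_Z^\xi=[S_{36},S_{12},S_{37}]^\xi.
\]
Let $\chi'_T$ be the conjunction of $\chi_T$ and
\begin{gather}
(e_6\to\neg e_3)\wedge\bigl(e_7\to\neg(S_{12}\vee S_{36}\vee s)\bigr),
 \label{f5}\\
\bigwedge_{\xi\eta\text{ defined}}
 \bigl(S_{36}\wedge(\sigma_X^\xi*\sigma_Y^\eta)\to\sigma_Z^{\xi\eta}\bigr),
 \label{f6}\\
(e_1\vee e_2\to\sigma_X^-)\wedge
 \bigwedge_{t\neq\bl}(\tau_t\to\sigma_X^+),\label{f7}
\end{gather}
and let $\varphi'_T=\All\chi'_T\wedge\bigwedge_{i=1}^7\Ex e_i$.

\begin{lemma}
\label{lem:realsound}
If $\chi'_T$ has a weak model on the real projective plane, then $\M$
accepts.
\end{lemma}

\begin{proof}
Keep the notation from the proof of Lemma~\ref{lem:sound}, and choose
$E_6\in\sem{e_6}$ and $E_7\in\sem{e_7}$. By~\eqref{f5}, $E_6\neq E_3$,
and $E_7$ lies neither on $E_3E_6$ nor on $E_1E_2$. So $E_3E_6$ and
$E_3E_7$ meet $E_1E_2$ in distinct points $F_1$ and $F_2$. Let $X'(x)$,
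$Y'(y)$, and $Z'(z)$ parametrise the sides of the triangle $F_1F_2E_3$ as
in (M). Each $X'(x)$ satisfies exactly one formula $\sigma_X^\xi$; call
$\xi$ its sign. Define the signs of $Y'(y)$ and $Z'(z)$ likewise, using
$\sigma_Y^\xi$ and $\sigma_Z^\xi$. By~\eqref{f6}, the sign of $Z'(xy)$ is
the product of those of $X'(x)$ and $Y'(y)$ whenever this is defined.
By~\eqref{f5}, $E_7$ is a point $Y'(y)$ of sign $+$.

Suppose that $X'(x)$ has sign $+$ and $X'(xu^2)$ has sign $-$, for some
real $u\ne0$. Let $\xi$ and $\eta$ be the signs of $X'(xu)$ and
$Y'(y/u)$. Computing the sign of $Z'(xuy)$ in two ways gives
$\xi=(-)\eta$. So $\xi\eta$ is defined and differs from $+$. But
$\xi\eta$ is the sign of $Z'(xy)$, which is $+$ since $X'(x)$ and $Y'(y)$
have sign $+$. This contradiction shows that a point of sign $+$ and a
point of sign $-$ on $E_1E_2$ lie in different open arcs with ends $F_1$
and $F_2$. (The points $F_1$ and $F_2$ satisfy neither $\sigma_X^+$ nor
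$\sigma_X^-$.)

Assume that $\M$ does not accept. By Lemma~\ref{lem:tiles}, the tile
$t(h^jx_0)$ is neither blank nor $t_0$ for $j\ge1$. By~\eqref{f7}, all
these points $X(h^jx_0)$ lie in one of the two open arcs, while $E_1$ and
$E_2$ lie in the other. So the sequence $X(h^jx_0)$ converges neither to
$E_1$ nor to $E_2$, which means that $|h|=1$. Then
$t(h^2x_0)=t(x_0)=t_0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:realcomplete}
If $\M$ accepts, then $\varphi'_T$ is true on the real projective plane
under a valuation assigning singletons to the markers.
\end{lemma}

\begin{proof}
Start with the valuation from the proof of Lemma~\ref{lem:complete},
taking $g=2$. There are finitely many $x$ with $t(x)\ne\bl$, and they are
negative. Choose $x_1<x_2<0$ with all of them between $x_1$ and $x_2$,
and put $F_i=X(x_i)$. We may assume that the lines $F_1E_3$ and $F_2E_3$
contain no point used by the valuation other than $E_3$. Parametrise the
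triangle $F_1F_2E_3$ so that the arc carrying the non-blank tiles
consists of the points $X'(x)$ with $x>0$. Put $\sem{e_6}=\{Z'(1)\}$,
$\sem{e_7}=\{Y'(1)\}$, and
\[
\sem{s}=\{X'(x),Y'(x),Z'(x):x<0\}.
\]
Then~\eqref{f5} and~\eqref{f7} hold. Also, $\sigma_X^0$ and $\sigma_Z^0$
define $F_1$; $\sigma_X^\infty$ and $\sigma_Y^0$ define $F_2$; and
$\sigma_Y^\infty$ and $\sigma_Z^\infty$ define $E_3$. For
$\xi,\eta\in\{+,-\}$, the conjunct of~\eqref{f6} holds by (M). If
$\xi\eta=0$, the lines concerned meet $F_1E_3$ only in $F_1$; if
$\xi\eta=\infty$, they meet it only in $E_3$. So~\eqref{f6} holds.
\end{proof}

\begin{theorem}
\label{thm:real}
The logic of the real projective plane is not recursively enumerable,
even in the language with one variable.
\end{theorem}

\begin{proof}
List the variables of $\varphi'_T$ other than $s$, starting with $e_1$
and $e_2$, and substitute $\pi_1,\dots,\pi_n$ for them. For $s$,
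substitute
\[
\nu=\pi_1\vee\pi_2\vee
\bigl(\neg\delta_{2n}\wedge\Box(\D\delta_{2n}\vee q)\bigr).
\]
We claim that the resulting formula is satisfiable if, and only if, $\M$
accepts. This suffices, since the set of machines that do not accept is
not recursively enumerable. One direction is Lemma~\ref{lem:realsound}.

For the other, apply Lemma~\ref{lem:one} to the valuation just
constructed, to the sides of $F_1F_2E_3$, and to the set $Q$ of lines
meeting $\sem s$. Every point lies on infinitely many such lines. The
truth value of $s$ matters only at points $P$ that lie on these sides and
are not vertices, so it is enough to check that $\nu$ agrees with $s$
there. If $P\in C$, then $P$ is used by the valuation, and both $s$ and
$\nu$ hold at $P$ exactly when $P\in\{E_1,E_2\}$. Let $P\notin C$. If
$P\in\sem s$, then every line through $P$ is in $Q$, so $\nu$ holds at
$P$. If $P\notin\sem s$, then by (M) infinitely many lines through $P$
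meet all three sides at positive parameters. These lines are not in $Q$,
and one of them misses $C$. So $\nu$ fails at $P$.
\end{proof}

\subsection{Related logics}

The language of affine planes~\cite{BG,HH} has, in addition, line
formulas $\prl\psi$, where $\psi$ is a line formula. Such a formula is
true at $\ell$ if $\psi$ is true at a line equal to or disjoint from
$\ell$. An affine plane is Desarguesian if its projective closure is.

\begin{corollary}
The logic of every unbounded class of Desarguesian affine planes is
undecidable, and that of the real affine plane is not recursively
enumerable, in the language with one variable.
\end{corollary}

\begin{proof}
Let $\theta$ range over point formulas and $\psi$ over line formulas of
the projective language, in the variable $q$ only. Define affine point
formulas $\theta^p$ and affine line formulas $\theta^d$, $\psi^l$, and
$\psi^\infty$. The four translations commute with the Boolean
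connectives, and
\begin{align*}
q^l&=q,&(\D\psi)^p&=\D\psi^l,&(\D\theta)^l&=\D\theta^p\vee\theta^d,\\
q^\infty&=\bot,&(\D\psi)^d&=\prl\psi^l\vee\psi^\infty,&
(\D\theta)^\infty&=\D\D\theta^d.
\end{align*}
Extend an affine model to the projective closure by making $q$ false at
the line at infinity. By induction, $\theta^p$ and $\psi^l$ agree with
$\theta$ and $\psi$ on affine elements; $\theta^d$ holds at $\ell$ exactly
when $\theta$ holds at the infinite point of $\ell$; and $\psi^\infty$
holds at $\ell$ exactly when $\psi$ holds at the line at infinity.

The formulas used for Theorems~\ref{thm:main} and~\ref{thm:real} have the
same truth value at all points, and the valuations constructed for them
make $q$ false at some line. In a Desarguesian plane, a collineation
takes this line to the line at infinity. So both reductions work for the
translated formulas.
\end{proof}

The rays of a Hilbert space, with orthogonality as the accessibility
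relation, form a Kripke frame for the ordinary unimodal language. In
dimension three this is an elliptic plane in the sense
of~\cite{Goldblatt}.

\begin{corollary}
The modal logic of orthogonality in a real or complex Hilbert space of
finite dimension $n\ge3$ is undecidable. In the real case, it is not
recursively enumerable. For $n=3$, one variable suffices.
\end{corollary}

\begin{proof}
If $n=3$, each line of the plane of rays consists of the rays orthogonal
to a unique ray. Identifying the line with that ray, we see that
forgetting the sorts of a formula in the variable $q$ does not affect its
satisfiability.

Let $n>3$, and let $\chi$ be $\chi_T$ or $\chi'_T$. Take new variables
$z_1,\dots,z_{n-3}$ and, for each marker $e_i$, new variables $y_i$ and
$y'_i$. Put $w=\bigwedge_j\D z_j$. Obtain $\chi^\circ$ from $\chi$ by
replacing $e_i$ with $\D y_i\wedge\D y'_i$ and by reading $\psi*\theta$ as
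$\D(w\wedge\D(w\wedge\psi)\wedge\D(w\wedge\theta))$. Consider
\[
\Box\Box(w\to\chi^\circ)\wedge\bigwedge_j\D\D z_j\wedge
\bigwedge_i(\D\D y_i\wedge\D\D y'_i),
\]
noting that $\Box\Box$ ranges over all rays.

If this formula is satisfied, choose a ray satisfying each $z_j$ and a
three-dimensional subspace $W$ orthogonal to the chosen rays. All rays of
$W$ satisfy $w$. Any two rays of the whole space are orthogonal to a ray
of $W$, and so is any two-dimensional subspace of $W$. Hence restricting
truth sets to $W$ gives a weak model of $\chi$.

Conversely, take a model from Lemma~\ref{lem:complete}
or~\ref{lem:realcomplete} on the plane of a three-dimensional subspace
$W$. Let the $z_j$ name the rays of a basis of $W^\perp$, and let $y_i$
and $y'_i$ name two rays spanning $W\cap E_i^\perp$. Then $w$ defines
$W$, on which $\chi^\circ$ agrees with $\chi$, so the formula is
satisfied. The claims now follow from Lemmas~\ref{lem:tiles},
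\ref{lem:sound}, and~\ref{lem:realsound}.
\end{proof}

The \emph{Lyndon algebra}~\cite{Lyndon} of a plane of order at least
three is the relation algebra of all sets of atoms, the atoms being the
points and an identity $1'$. Converse is trivial, and composition is
determined as follows: $P\mathbin{;}P=\{P,1'\}$ and, for $P\neq P'$, the
set $P\mathbin{;}P'$ consists of the remaining points of the line $PP'$.
The next result is a two-dimensional counterpart of the theorem
of~\cite{SV}.

\begin{corollary}
The Lyndon algebras of an unbounded class of Desarguesian planes of order
at least three have an undecidable equational theory.
\end{corollary}

\begin{proof}
Let $0'$ be the set of all points. Note that $1\mathbin{;}u=1$ whenever
$u\ne0$. Turn $\chi_T$ into a term by reading each variable $u$ as
$u\cdot0'$, negation as complement relative to $0'$, and $u*v$ as
\[
(u\mathbin{;}v)\cdot0'+u\cdot(1\mathbin{;}v)+v\cdot(1\mathbin{;}u).
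\]
This set includes all lines joining a point of $u$ to a different point
of $v$, and it equals their union if $u$ and $v$ are disjoint. The
inequality $\prod_i(1\mathbin{;}e_i)\le1\mathbin{;}\neg\chi_T$, so read,
fails exactly when all markers are non-empty and $\chi_T=0'$. By
Lemma~\ref{lem:complete}, it fails in the class if $\M$ accepts. By
Lemmas~\ref{lem:tiles} and~\ref{lem:sound}, it is valid if $\M$ rejects.
\end{proof}

\section{Arbitrary planes}
\label{sec:all}

We now drop Desargues' axiom. An affine plane is a projective plane with
a distinguished line removed, so we first study projective planes with
distinguished elements. The difficulty is that one such element may force
others to be unique, and a free construction must not duplicate them. We
show that finitely many elements need special treatment.

\subsection{Syntax and semantics}

We extend the projective language by \emph{nominals}: variables, of
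either sort, that must be true at exactly one element. Incident elements
are called \emph{neighbours}.

Fix a formula $\varphi$. A \emph{colour} is a sort together with a set of
subformulas of $\varphi$ of that sort which respects the Boolean
connectives. Two colours of opposite sorts are \emph{compatible} if each
contains every subformula $\D\psi$ such that $\psi$ belongs to the other.
A \emph{configuration} is a bipartite graph of points and lines without
$4$-cycles, in which each element $u$ has a colour $c(u)$ of its sort and
neighbours have compatible colours. A \emph{witness} for
$\D\psi\in c(u)$ is a neighbour of $u$ whose colour contains $\psi$.

Fix a finite part $N$ of a configuration, and call its elements
\emph{named}. An element $u$ is \emph{finished} if it has a witness for
each $\D\psi\in c(u)$ and has a common neighbour with every other named
element of its sort. The \emph{tags} of an unnamed element are its named
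neighbours. Its \emph{kind} is the pair consisting of its colour and its
set of tags.

A \emph{request} is a pair $(\kappa,\Lambda)$, where $\kappa$ is a kind
and $\Lambda$ is a finite multiset of kinds of the opposite sort. The
request of an unnamed element consists of its kind and the kinds of its
unnamed neighbours. The \emph{star} of $(\kappa,\Lambda)$ is obtained
from $N$ by adding a centre of kind $\kappa$ and, for each member of
$\Lambda$, a neighbour of the centre of that kind; the only other new
edges are those to the tags. A request is \emph{complete} if its star is
a configuration in which the centre is finished.

\subsection{Decidability results}

A \emph{certificate} for $\varphi$ consists of a finite configuration
$A$, a set $N\subseteq A$ of named elements, a finite set $G$ of kinds,
each with at most one tag and with no nominal in its colour, and a finite
set $R$ of requests, such that:
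\begin{itemize}
\item[(C1)] $\varphi$ belongs to the colour of an element of $A$; each
  nominal of $\varphi$ belongs to the colour of exactly one element of
  $A$; and $A$ contains four points joined in pairs by six distinct lines.
\item[(C2)] Each element of $A$ is finished, or else is unnamed and has
  its request in $R$.
\item[(C3)] For each $(\kappa,\Lambda)\in R$, a finite multiset $\Gamma$
  of kinds from $G$ is specified such that $(\kappa,\Lambda+\Gamma)$ is
  complete and $(\mu,\{\kappa\})\in R$ for all $\mu\in\Gamma$.
\item[(C4)] Any two unnamed elements of $A$ of the same sort, both with
  kinds outside $G$, have a common neighbour in $A$.
\item[(C5)] Let $\kappa\in G$, and let $\kappa'$ be in $G$ or be the kind
  of an element of $A\setminus N$. If they have the same sort and no
  common tag, then $(\mu,\{\kappa,\kappa'\})\in R$ for some untagged
  $\mu\in G$.
\end{itemize}
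Here $\{\kappa,\kappa'\}$ is a two-element multiset. Being a certificate
is a decidable property.

\begin{lemma}
\label{lem:build}
If $\varphi$ has a certificate, it is satisfiable on a projective plane.
\end{lemma}

\begin{proof}
We extend $A$ in steps, keeping $N$ fixed and preserving (C2). New
elements have kinds in $G$, and no edges are added between old elements.
So kinds never change, and finished elements stay finished. There are two
types of step.

Suppose that $u$ is unfinished, with request $(\kappa,\Lambda)\in R$.
Take $\Gamma$ from (C3). For each $\mu\in\Gamma$, add an element of kind
$\mu$ adjacent only to $u$ and to its tag, if it has one. A $4$-cycle
through a new element would pass through $u$ and that tag. It would
therefore lie in the star of $(\kappa,\Lambda+\Gamma)$, which is a
configuration. Compatibility of colours follows from the same star. Now
$u$ is finished, the new elements have requests in $R$, and the requests
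of the other unnamed elements are unchanged.

Suppose that $u$ and $u'$ are distinct finished elements of the same sort
with no common neighbour. Then both are unnamed, and they have no common
tag. One of them has its kind in $G$, either because it is new or
by~(C4). Add an element of the kind $\mu$ given by (C5), adjacent only to
$u$ and $u'$. This creates no $4$-cycle. The request of the new element
is in $R$, so by (C3) its colour is compatible with theirs.

Schedule the steps so that every element is eventually finished and every
pair of the same sort eventually has a common neighbour. By (C1), the
union is a projective plane in which each nominal belongs to the colour
of exactly one element. Make a variable true at the elements whose
colours contain it. By induction, a subformula of $\varphi$ is true at
$u$ if, and only if, it belongs to $c(u)$.
\end{proof}

\begin{lemma}
\label{lem:extract}
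If $\varphi$ is satisfiable on an infinite projective plane, it has a
certificate.
\end{lemma}

\begin{proof}
Fix such a model, and colour each element by the subformulas true at it.
Call a colour $c$ \emph{narrow} if there is a finite set $Z_c$ such that
every element of colour $c$ belongs to $Z_c$ or has a neighbour in it.
Otherwise, call $c$ \emph{wide}. Let $N$ contain, for each narrow $c$,
the set $Z_c$ and all neighbours of colour $c$ of those $z\in Z_c$ that
have only finitely many such neighbours. This set is finite.

Let $G$ consist of the kinds $(c,\varnothing)$ with $c$ wide and the
kinds $(c,\{z\})$ such that $z\in N$ has infinitely many neighbours of
colour $c$. These colours contain no nominals. We have:
\begin{itemize}
\item[(i)] An unnamed element of narrow colour $c$ has a tag $z$ with
  $(c,\{z\})\in G$.
\item[(ii)] If $\kappa\in G$ and $Z$ is a finite set containing no tag of
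  $\kappa$, then some element of kind $\kappa$ is neither in $Z$ nor
  adjacent to an element of $Z$.
\end{itemize}
Property (i) holds by the choice of $N$. For untagged $\kappa$, property
(ii) is wideness applied to $Z\cup N$. If $\kappa$ has tag $z$, each
element of $(Z\cup N)\setminus\{z\}$ rules out at most one neighbour of
$z$, so (ii) holds again.

Call an element \emph{regular} if it is unnamed and its kind is in $G$,
and \emph{exceptional} otherwise. By (i), unnamed untagged elements are
regular. Only finitely many elements have two or more tags, and only
finitely many have one tag and a kind outside $G$. So there are finitely
many exceptional elements.

Call an edge between two tagged regular elements \emph{rare} if only
finitely many edges have the same pair of kinds at their ends. There are
finitely many rare edges. Let $A$ be a finite induced subgraph of the
plane that satisfies (C1) and contains
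\begin{itemize}
\item all exceptional elements, together with witnesses for them;
\item the common neighbour of any two distinct exceptional elements of
  the same sort;
\item both ends of every rare edge.
\end{itemize}
Then (C4) holds, and all exceptional elements are finished in $A$.

Let $\mu,\kappa\in G$ have opposite sorts and compatible colours. Call
the pair $(\mu,\kappa)$ \emph{safe} in each of the following cases:
\begin{itemize}
\item[(S1)] $\kappa$ is untagged;
\item[(S2)] $\mu$ is untagged, and some edge has ends of kinds $\mu$ and
  $\kappa$;
\item[(S3)] both are tagged, and infinitely many edges have ends of kinds
  $\mu$ and $\kappa$.
\end{itemize}
Call a request $(\kappa,\Lambda)$ \emph{solvable} if
$(\kappa,\Lambda+\Gamma)$ is complete for some finite multiset $\Gamma$
such that $(\mu,\kappa)$ is safe for all $\mu\in\Gamma$.

\begin{sublemma}
\label{sub}
Let $u$ be a regular element of kind $\kappa$, let $V$ be a finite set of
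unnamed neighbours of $u$, and let $\Lambda$ be the multiset of their
kinds. If $u$ is tagged, assume that $u\notin A$ or that $V$ contains all
neighbours of $u$ in $A\setminus N$. Then $(\kappa,\Lambda)$ is solvable.
\end{sublemma}

\begin{proof}
First, let $u$ have tag $z$. Choose a finite set $W$ of unnamed
neighbours of $u$ outside $V$ so that $u$ is finished in the subgraph
induced by $N\cup\{u\}\cup V\cup W$. Let $\Gamma$ be the multiset of
kinds of elements of $W$. This subgraph is the star of
$(\kappa,\Lambda+\Gamma)$, so that request is complete. If $v\in W$, then
by assumption $u$ and $v$ are not both in $A$. Hence $v$ is regular: were
it exceptional, $A$ would contain both $v$ and the common neighbour $u$
of $v$ and $z$. For the same reason, the edge between $u$ and $v$ is not
rare. So (S2) or (S3) applies.

Next, let $u$ be untagged; say, it is a point. By (ii), there is a point
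$u_0$ of kind $\kappa$ with no exceptional neighbours. For each named
point $z$ that is not a tag of an element of $V$, put into $\Gamma$
exactly one kind with tag $z$. This is $(c(uz),\{z\})$ if that belongs to
$G$, and the kind of the line $u_0z$ otherwise.

Also choose a witness $v$ in the plane for each $\D\psi\in c(u)$. It is
unnamed, since $u$ is untagged. If $v\notin V$ and $c(v)$ is wide, put
$(c(v),\varnothing)$ into $\Gamma$. If $v\notin V$ and $c(v)$ is narrow,
then by (i) we have $v=uz$ for a named point $z$ with $(c(v),\{z\})\in G$.
As $v\notin V$, no element of $V$ has tag $z$, so $(c(v),\{z\})$ is in
$\Gamma$ already.

In the star of $(\kappa,\Lambda+\Gamma)$, the centre thus has all its
witnesses and has exactly one common neighbour with each named point. It
follows that the elements coming from $\Gamma$ lie on no $4$-cycle, while
the rest of the star is a subgraph of the plane. Neighbours have
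compatible colours, because $c(u_0)=c(u)$. So the request is complete.
All kinds in $\Gamma$ belong to $G$, and (S1) applies to them.
\end{proof}

We let $R$ consist of three finite groups of requests, and check that
each request is solvable.

The first group consists of the requests that the regular elements of $A$
have in $A$. They are solvable by the sublemma, and they secure (C2).

The second group consists of the requests $(\mu,\{\kappa\})$ for all safe
pairs $(\mu,\kappa)$. In case (S1), use (ii) to choose $u\notin A$ of kind
$\mu$, and apply the sublemma with $V=\varnothing$. Adding the untagged
kind $\kappa$ to the resulting complete request keeps it complete. In
case (S2), apply the sublemma to an edge with ends $u$ and $v$ of kinds
$\mu$ and $\kappa$, taking $V=\{v\}$. In case (S3), such an edge is
determined by $u$, since $v$ is the common neighbour of $u$ and the tag
of $\kappa$. So some such edge has $u\notin A$, and the sublemma applies
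again.

The third group secures (C5). Given $\kappa$ and $\kappa'$ as there, say
kinds of points, choose a point $u'$ of kind $\kappa'$. No line through
$u'$ is a tag of $\kappa$. So, by (ii), there is a point $u\neq u'$ of
kind $\kappa$ lying on no line that joins $u'$ to a named point. The line
$uu'$ is then untagged. It is unnamed, as $\kappa$ and $\kappa'$ have no
common tag. So it is regular, of some kind $\mu\in G$. Put
$(\mu,\{\kappa,\kappa'\})$ into $R$; this request is solvable by the
sublemma, applied to the line $uu'$ and $V=\{u,u'\}$.

All requests in $R$ are solvable and $R$ includes the second group, so
(C3) holds.
\end{proof}

\begin{theorem}
\label{thm:nominals}
The logic of all projective planes in the language with nominals is
decidable.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:build} and~\ref{lem:extract}, a formula is satisfiable
if, and only if, it is satisfiable on a finite plane or has a
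certificate. So the satisfiable formulas are recursively enumerable. So
are the unsatisfiable ones, by the standard translation into first-order
logic, since projective planes are finitely axiomatised in it.
\end{proof}

\begin{corollary}
The modal logic of all affine planes is decidable.
\end{corollary}

\begin{proof}
Let $i$ be a line nominal, standing for the line at infinity. Define a
translation that fixes variables, commutes with the Boolean connectives,
and satisfies, for point formulas $\theta$ and line formulas $\psi$,
\[
(\D\psi)^+=\D\psi^+,\quad
(\D\theta)^+=\D(\neg\D i\wedge\theta^+),\quad
(\prl\psi)^+=\D\bigl(\D i\wedge\D(\neg i\wedge\psi^+)\bigr).
\]
Affine planes are exactly the results of deleting a line and its points
from projective planes. So $\theta$ is satisfiable on an affine plane if,
and only if, $\neg\D i\wedge\theta^+$ is satisfiable on a projective
plane, and similarly for $\psi$ and $\neg i\wedge\psi^+$. Now apply
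Theorem~\ref{thm:nominals}.
\end{proof}

\section{Discussion}
\label{sec:disc}

The number of variables in Theorems~\ref{thm:main} and~\ref{thm:real} is
optimal. Every element of a plane has a neighbour, so a variable-free
formula is effectively equivalent to $\top$ or to $\bot$. The logics of
all Desarguesian and of all Pappian planes are recursively enumerable,
since these classes are finitely axiomatisable in first-order logic.
Hence the logic of the real plane differs from both. We have not
determined its exact degree.

Our decision procedure gives no complexity bound. It also relies on the
fact that adding a neighbour of a compatible colour never changes the
truth value of a subformula. This fails for modalities that count. We
therefore leave open the decision problems for the Lyndon algebras of all
projective planes and for affine planes with irreflexive parallelism.
Finally, our treatment of orthogonality singles out a three-dimensional
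subspace by finitely many rays, and says nothing about Hilbert spaces of
infinite dimension.

\end{document}
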